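\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{conj}{Conjecture}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rmk}{Remark}

\title{Multiply warped Ricci solitons on spheres and sphere products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $SO(p+1)\times SO(q+1)$ act on $\mathbb{S}^{p+q+1}$ or $\mathbb{S}^{p+1}\times \mathbb{S}^q$ in the usual way, with $p,q\ge 3$. We prove that every invariant Ricci soliton is Einstein, even though in low dimensions these manifolds carry infinitely many invariant Einstein metrics. The same conclusion holds for closed multiply warped products over an interval with any number of Einstein factors, provided the smaller of the two collapsing spheres is not two-dimensional. In the excluded case we obtain only restrictions on the shape of a non-Einstein soliton.
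\end{abstract}

\section{Introduction}
A Riemannian metric $g$ on a closed manifold $M$ is a \textit{gradient shrinking Ricci soliton} if, after scaling, some smooth function $u:M\to \mathbb{R}$ satisfies
\begin{equation}\label{GRS}
 \text{Ric}(g)+\text{Hess}_g(u)=g.
\end{equation}
Such metrics move under the Ricci flow by scalings and diffeomorphisms, and by the work of Hamilton, Ivey and Perelman, every non-Einstein Ricci soliton on a closed manifold is of this kind. The metric is Einstein exactly when $u$ is constant.

Symmetry is the usual way of turning \eqref{GRS} into ordinary differential equations. Cohomogeneity one methods produced the K\"ahler solitons of Koiso, Cao and Dancer--Wang (see \cite{DancerWang}), and recently the non-K\"ahler soliton of Buttsworth and Wood \cite{ButtsworthWood}. The simplest ansatz of this type is the \textit{multiply warped product}
\begin{equation}\label{metricform}
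 g=dt^2+\sum_{i=1}^r f_i(t)^2g_i \qquad \text{on} \ (0,T)\times M_1\times \cdots \times M_r,
\end{equation}
where each $(M_i,g_i)$ is a closed connected Einstein manifold of dimension $d_i$. The manifold is closed up by collapsing a round sphere $M_a$ at $t=0$ and a round sphere $M_b$ at $t=T$. We allow $a=b$.

This ansatz is rich in Einstein metrics. B\"ohm \cite{Bohm} used it to find infinitely many on $\mathbb{S}^{p+q+1}$ and $\mathbb{S}^{p+1}\times \mathbb{S}^q$ whenever $p,q\ge 2$ and $p+q\le 8$, and further examples appear in \cite{NienhausWink} and \cite{Wang}. It also gives complete non-compact shrinking solitons which are not products \cite{AngenentKnopf}. It is therefore natural to ask whether it contains a closed soliton which is not Einstein. Dancer, Hall and Wang \cite{DHW} searched B\"ohm's spaces numerically in 2011. They recovered his Einstein metrics, found no other solitons, and left the question open. We answer it in all but one case.

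\begin{thm}\label{MT}
 A solution of \eqref{GRS} of the form \eqref{metricform} on a closed manifold is Einstein, provided $\min\{d_a,d_b\}\neq 2$.
\end{thm}

There is no restriction on the number or dimensions of the other factors. With two spherical factors we obtain the following.

\begin{cor}\label{spheres}
 Let $p\ge 1$ and $q\ge 2$. Every $SO(p+1)\times SO(q+1)$-invariant solution of \eqref{GRS} is
 \begin{itemize}
  \item Einstein on $\mathbb{S}^{p+q+1}$ if $p,q\ge 3$;
  \item round on $\mathbb{S}^{p+q+1}$ if $p=1$;
  \item Einstein on $\mathbb{S}^{p+1}\times \mathbb{S}^q$ if $p\neq 2$.
 \end{itemize}
\end{cor}

The earlier rigidity results concern either one factor or dimension four. The case $r=1$ is due to Kotschwar \cite{Kotschwar}. Buttsworth \cite{Buttsworth} proved compactness for $(p,q)=(1,2)$ on $\mathbb{S}^4$ and conjectured roundness. The strongest result we know of is that of Deng and Wang \cite{DengWang}, who proved this conjecture as part of a classification of cohomogeneity one solitons on $\mathbb{S}^4$ and $\mathbb{S}^2\times \mathbb{S}^2$. We know of no previous result of this kind with $r\ge 2$ and $d_a,d_b\ge 2$, which is the setting of B\"ohm's metrics.

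If the same sphere collapses at both ends, the rest of the orbit need not be a product of Einstein manifolds at all.

\begin{thm}\label{HT}
 Let $G/H$ be a connected homogeneous space of a compact Lie group $G$, and let $p\ge 1$, $p\neq 2$. Every $O(p+1)\times G$-invariant solution of \eqref{GRS} on $\mathbb{S}^{p+1}\times G/H$ is Einstein.
\end{thm}

Our strategy comes from \cite{Buttsworth}. There, the soliton equations are written as a first-order system in the variables of \eqref{equations} below. Curvature quantities are given a sign by maximum principle arguments, and solitons with enough signs are shown to be rigid. We keep this scheme but change the quantities. Curvature involves second derivatives of the $f_i$ with respect to \textit{arclength}, and we take second derivatives with respect to the \textit{potential} instead. This is possible only for non-Einstein solitons, so B\"ohm's metrics do not interfere, and these derivatives always have a sign (Theorem \ref{concave}).

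We also use the observation of \cite{DengWang} that $u'$ solves a linear equation and does not change sign. Their comparison argument shows, in effect, that $2$ lies below the non-zero invariant spectrum of the drift Laplacian, and we adapt it to collapsing circles in Section \ref{circlesection}. It cannot work in general: the first non-zero invariant eigenvalue is $\frac{p+1}{p}$ on the Einstein product $\mathbb{S}^{p+1}\times \mathbb{S}^q$, but $\frac{2(p+q+2)}{p+q}$ on the round $\mathbb{S}^{p+q+1}$. This is why two further arguments are needed, in Sections \ref{critsection} and \ref{monotonesection}. The first completes squares in a Bochner formula, in the tradition of Gidas and Spruck \cite{GidasSpruck}. The second uses an analogue of the Pohozaev identity of Giga and Kohn \cite{GigaKohn}.

We have not been able to remove the hypothesis on $\min\{d_a,d_b\}$. In particular, the $SO(3)\times SO(3)$ actions on $\mathbb{S}^5$ and $\mathbb{S}^3\times \mathbb{S}^2$ are not covered.

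\begin{conj}\label{remaining}
 Theorem \ref{MT} also holds if $\min\{d_a,d_b\}=2$.
\end{conj}

Section \ref{mainproof} records what we can prove in this case.

\section{Preliminaries}
In this section we write down the soliton equations for \eqref{metricform}, and show that a non-constant potential can be used as a co-ordinate.

\subsection{The boundary value problem}
Write $\text{Ric}(g_i)=\mu_ig_i$, and normalise the collapsing spheres to have radius one, so that $\mu_a=d_a-1$ and $\mu_b=d_b-1$. Smoothness of $g$ means that
\begin{align}\label{smoothness}
\begin{split}
 &f_a \ \text{is odd about} \ 0 \ \text{with} \ f_a'(0)=1, \ \text{and the other} \ f_i \ \text{are even and positive there},\\
 &f_b \ \text{is odd about} \ T \ \text{with} \ f_b'(T)=-1, \ \text{and the other} \ f_i \ \text{are even and positive there}.
\end{split}
\end{align}
The trace of \eqref{GRS} expresses $\Delta u$ as a function of $t$. This Poisson equation has a solution depending only on $t$, and solutions are unique up to a constant. Hence $u=u(t)$, and $u$ is even about both ends. Set
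\begin{align*}
 L_i=\frac{f_i'}{f_i},\qquad E_i=\frac{\mu_i}{f_i^2},\qquad \xi=\sum_i d_iL_i-u',\qquad |L|^2=\sum_i d_iL_i^2,\qquad \rho=e^{-u}\prod_i f_i^{d_i},
\end{align*}
so that $\rho'=\xi\rho$. Equation \eqref{GRS} becomes
\begin{align}\label{equations}
\begin{split}
 \xi'&=-|L|^2-1,\\
 L_i'&=-\xi L_i+E_i-1,\\
 E_i'&=-2L_iE_i.
\end{split}
\end{align}
We also write $\sigma_i=|L|^2-d_iL_i^2\ge 0$. As $t\to 0$, \eqref{smoothness} gives
\begin{align}\label{ends}
 \rho=O(t^{d_a}),\qquad u'=O(t),\qquad \xi,L_a=O(t^{-1}),\qquad E_a=O(t^{-2}),
\end{align}
while the other $L_i$ and $E_i$ stay bounded. The behaviour at $T$ is the same, with $b$ in place of $a$.

Let $\Omega=\xi^2-|L|^2$. By \eqref{equations} we have $(\Omega-\sum_i d_iE_i)'=2u'$, so we can fix the additive constant in $u$ by requiring
\begin{align}\label{conservation}
 \Omega=1+2u+\sum_i d_i(E_i-1).
\end{align}
Substituting \eqref{equations} and \eqref{conservation} into $u''=\sum_i d_iL_i'-\xi'$ gives Hamilton's identity
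\begin{align}\label{ueq}
 u''+\xi u'=-2u,\qquad \text{that is,}\qquad (\rho u')'=-2\rho u.
\end{align}
In particular $\int_0^T\rho u\,dt=0$. Differentiating \eqref{ueq}, we find
\begin{align}\label{linear}
 \mathcal{L}u'=0,\qquad \text{where}\qquad \mathcal{L}\phi=\phi''+\xi\phi'+(1-|L|^2)\phi.
\end{align}

\begin{rmk}\label{general}
In the setting of Theorem \ref{HT}, the element $-\mathrm{Id}$ of the isotropy group $O(p)$ makes $\mathbb{S}^p$ orthogonal to $G/H$ in each principal orbit. The metric is therefore $dt^2+f_a^2g_{\mathbb{S}^p}+g_t$, where the $g_t$ are invariant metrics on $G/H$ and $f_a$ vanishes at both ends. Let $L$ be the shape operator of the orbits, and put $\xi=\mathrm{tr}\,L-u'$, $|L|^2=\mathrm{tr}(L^2)$, and $\rho=e^{-u}\,\mathrm{vol}(\text{orbit})$. The equations for $\xi$, $L_a$ and $E_a$ in \eqref{equations} remain true, as do \eqref{ueq} and \eqref{linear} (see \cite{DancerWang}, \cite{DHW}). Moreover $\sigma_a=\frac14|g_t'|^2\ge 0$. Nothing else is used in Proposition \ref{monotone} or in Sections \ref{circlesection} and \ref{critsection}, so those results apply to $f_a$ in this setting too.
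\end{rmk}

\subsection{A first step towards rigidity: the potential is monotone}
The following is Lemma 3.4 of \cite{DengWang}, where it is stated in dimension four. We include the short proof.

\begin{prop}\label{monotone}
 If $u$ is not constant, then $u'$ has no zero in $(0,T)$. Consequently $u$ has exactly one zero in $[0,T]$, and this zero is simple and interior.
\end{prop}
\begin{proof}
By \eqref{GRS} and the Bakry--\'Emery spectral gap \cite{BakryEmery}, every Lipschitz function $\phi$ with $\int_M\phi e^{-u}=0$ satisfies $\int_M|\nabla \phi|^2e^{-u}\ge \int_M\phi^2e^{-u}$.

Suppose that $u'(t_1)=0$ for some $t_1\in(0,T)$. Let $\phi_1$ and $\phi_2$ be the restrictions of $u'$ to $[0,t_1]$ and $[t_1,T]$, extended by zero. The interior zeros of $u'$ are isolated by \eqref{linear}, and $|L|>0$ near both ends. Integration by parts therefore gives
\begin{align*}
 \int_0^T\rho(\phi_k')^2=\int_0^T\rho(1-|L|^2)\phi_k^2<\int_0^T\rho\phi_k^2,\qquad k=1,2.
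\end{align*}
Some non-trivial combination of $\phi_1$ and $\phi_2$ has weighted mean zero, and it violates the spectral gap. The last claim follows from $\int_0^T\rho u=0$.
\end{proof}

\section{The case of a collapsing circle}\label{circlesection}
If a circle collapses, its warping function is itself a comparison function for \eqref{linear}.

\begin{thm}\label{circle}
 If $\min\{d_a,d_b\}=1$, then $u$ is constant.
\end{thm}
\begin{proof}
After reversing $t$ if necessary, $d_a=1$, so $E_a=0$. Then \eqref{equations} gives
\begin{align*}
 \mathcal{L}f_a=f_a\left(L_a'+L_a^2+\xi L_a+1-|L|^2\right)=-\sigma_af_a.
\end{align*}
Together with \eqref{linear}, this yields
\begin{align*}
 \big(\rho(u'f_a'-u''f_a)\big)'=-\rho\sigma_af_au'.
\end{align*}
The expression being differentiated tends to zero at both ends. If $u$ is not constant, Proposition \ref{monotone} therefore forces $\sigma_a\equiv 0$. The metric on the other factors is then independent of $t$, so $a=b$, and $dt^2+f_a^2d\theta^2$ is a smooth soliton on $\mathbb{S}^2$ with potential $u$. Every such soliton is round \cite{Hamilton}, so $u$ is constant after all.
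\end{proof}

\section{Warping functions with an interior critical point}\label{critsection}
The aim of this section is the following theorem, which applies whether or not $M_i$ collapses.

\begin{thm}\label{nocritical}
 Suppose that $u$ is not constant and $d_i\ge 3$. Then $f_i$ is either constant or has no critical point in $(0,T)$.
\end{thm}

We drop the index $i$ from $f_i,d_i,\mu_i,\sigma_i$, and set
\begin{align*}
 h=\frac{\mu}{f}-f,\qquad s=\frac{(f')^2}{f}.
\end{align*}
The second equation of \eqref{equations} then reads
\begin{align}\label{feq}
 f''+\xi f'=h+s.
\end{align}
The idea is that $f'$ would be too good a test function for the eigenvalue problem \eqref{ueq} if it vanished in the interior. The next lemma makes this precise.

\begin{lem}\label{bochner}
 Where $u\neq 0$, the quantity
 \begin{align*}
  \mathcal{M}=\rho f'\left(f''-s+\frac{h}{2}-\frac{f'u'}{u}\right)
 \end{align*}
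 satisfies
 \begin{align}\label{squares}
  \mathcal{M}'=\rho\left(\left(f''-\frac{f'u'}{u}\right)^2+\frac{(h-2s)^2}{2}+(d-3)s^2+\sigma (f')^2\right).
 \end{align}
\end{lem}

\begin{proof}[Proof of Theorem \ref{nocritical}]
Suppose that $f'(t_1)=0$ with $t_1\in (0,T)$. By Proposition \ref{monotone}, $u$ has no zero in at least one of the intervals $[0,t_1)$ and $(t_1,T]$. Reversing $t$ if necessary, we assume it is the first.

We claim that $\mathcal{M}$ tends to zero at both ends of $(0,t_1)$. At $t_1$ this holds because $f'(t_1)=0$, and $f'u'/u$ stays bounded even if $u$ has its simple zero there. If $f(0)>0$, then $\mathcal{M}/\rho$ is bounded near $0$, and $\rho\to 0$. If $f(0)=0$, then $h,s=O(t^{-1})$ and $\rho=O(t^d)$, so $\mathcal{M}=O(t^{d-1})$. This proves the claim.

Since $d\ge 3$, each term in \eqref{squares} is non-negative, so each vanishes on $(0,t_1)$. In particular $h=2s$ there, and so $h(t_1)=0$. Thus $(f,f')(t_1)=(\sqrt{\mu},0)$, which is the initial data of a constant solution of \eqref{feq}. By uniqueness, $f$ is constant.
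\end{proof}

It remains to verify the identity.

\begin{proof}[Proof of Lemma \ref{bochner}]
By \eqref{feq}, any function $X$ satisfies
\begin{align*}
 (\rho f'X)'=\rho\big((h+s)X+f'X'\big).
\end{align*}
The definitions of $h$ and $s$ give $f'h'=-sh-2(f')^2$ and $f's'=2sf''-s^2$. Taking $X=h$ and $X=s$, we find
\begin{align}
 (\rho f'h)'&=\rho\big(h^2-2(f')^2\big),\label{id1}\\
 (\rho f's)'&=\rho\big(sh+2sf''\big).\label{id2}
\end{align}
Differentiating \eqref{feq} gives $f'''=-\xi f''+(1+|L|^2)f'+h'+s'$. We multiply this by $f'$, and use $\xi f'=h+s-f''$ and $|L|^2(f')^2=ds^2+\sigma(f')^2$. Taking $X=f''$ then gives
\begin{align}\label{id3}
 (\rho f'f'')'=\rho\big((f'')^2+2sf''+(d-1)s^2+\sigma(f')^2-sh-(f')^2\big).
\end{align}
Finally, \eqref{ueq} gives
\begin{align}\label{id4}
 \left(\rho(f')^2\frac{u'}{u}\right)'=\rho\left((f'')^2-\left(f''-\frac{f'u'}{u}\right)^2-2(f')^2\right).
\end{align}
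In the combination $\eqref{id3}-\eqref{id2}+\frac12\eqref{id1}-\eqref{id4}$, the terms $(f'')^2$, $sf''$ and $(f')^2$ cancel. Equation \eqref{squares} follows from
\begin{align*}
 (d-1)s^2-2sh+\frac{h^2}{2}=\frac{(h-2s)^2}{2}+(d-3)s^2.
\end{align*}
\end{proof}

\section{Monotone warping functions}\label{monotonesection}
Theorem \ref{nocritical} leaves the possibility that $f_a$ increases and $f_b$ decreases throughout, as they do on the round sphere. In this section we exclude it. We assume throughout that $d_a,d_b\ge 2$ and that $u$ is not constant. By Proposition \ref{monotone} we may reverse $t$ so that $u'>0$, and regard each $f_i$ as a function of $u$.

\subsection{Concavity with respect to the potential}
Define
\begin{align*}
 W_i=\rho\big(u'(E_i-1)+2uL_i\big),\qquad V_i=W_i+\rho u'L_i^2.
\end{align*}
By \eqref{equations} and \eqref{ueq}, these quantities measure concavity:
\begin{align}\label{secondderivatives}
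 \frac{d^2\log f_i}{du^2}=\frac{W_i}{\rho(u')^3},\qquad \frac{d^2f_i}{du^2}=\frac{f_iV_i}{\rho(u')^3}.
\end{align}
Since $d_a,d_b\ge 2$, \eqref{ends} shows that $W_i$, $V_i$ and $\rho L_i$ tend to zero at both ends. Integrating $(\rho L_i)'=\rho(E_i-1)$ then shows that $\mu_i>0$ for every $i$.

\begin{thm}\label{concave}
 Each $f_i$ is a concave function of $u$, that is, $V_i\le 0$. If $f_i$ has no critical point in $(0,T)$, then $V_i<0$ on $(0,T)$.
\end{thm}

The proof uses two lemmas. The first gives the weaker property of log-concavity.

\begin{lem}\label{logconcave}
 Each $\log f_i$ is a concave function of $u$.
\end{lem}

The second combines the log-concavity of all of the factors through \eqref{conservation}. It controls the sign of $H=u+\xi u'$, which drives the evolution of $V_i$.

\begin{lem}\label{onesign}
 There is a $t_*\in(0,T)$ such that $H\ge 0$ on $(0,t_*]$ and $H\le 0$ on $[t_*,T)$. These inequalities are strict near $0$ and $T$, respectively.
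\end{lem}

\begin{proof}[Proof of Theorem \ref{concave}]
From $(\rho u')'=-2\rho u$ and $(\rho L_i)'=\rho(E_i-1)$ we obtain
\begin{align}\label{Wprime}
 W_i'=-2\rho u'L_i(E_i-1).
\end{align}
Also $(\rho u'L_i^2)'=-2\rho uL_i^2+2\rho u'L_i(E_i-1-\xi L_i)$, so
\begin{align*}
 V_i'=-2\rho L_i^2H.
\end{align*}
By Lemma \ref{onesign}, $V_i$ is non-increasing on $(0,t_*]$ and non-decreasing on $[t_*,T)$. It tends to zero at both ends, so $V_i\le 0$. If $L_i$ has no zero in $(0,T)$, the monotonicity is strict near both ends, so $V_i<0$.
\end{proof}

We now prove the two lemmas.

\begin{proof}[Proof of Lemma \ref{logconcave}]
Equation \eqref{Wprime} gives
\begin{align*}
 (f_i^2W_i)'=2f_i^2L_i\big(W_i-\rho u'(E_i-1)\big)=4\rho u(f_i')^2.
\end{align*}
The potential is first negative and then positive, and $f_i^2W_i$ tends to zero at both ends. Hence $W_i\le 0$, and the claim follows from \eqref{secondderivatives}.
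\end{proof}

\begin{proof}[Proof of Lemma \ref{onesign}]
By Lemma \ref{logconcave} and $\mu_i>0$, each $E_i=\mu_ie^{-2\log f_i}$ is a convex function of $u$. By \eqref{conservation}, so is $\Omega$. Moreover $\Omega\to+\infty$ at both ends, because $E_a\to+\infty$ at $0$ and $E_b\to+\infty$ at $T$. Thus $J=\{t:\Omega(t)\le 0\}$ is either empty or a compact subinterval of $(0,T)$.

Equations \eqref{equations} and \eqref{ueq} give $H'=-(|L|^2+\xi^2)u'-2\xi u$, and therefore
\begin{align*}
 (\rho^2H)'=\rho^2u'\Omega.
\end{align*}
Since $H$ is bounded, $\rho^2H$ tends to zero at both ends, so $J$ is not empty. The function $\rho^2H$ increases strictly from zero to the left of $J$, is non-increasing on $J$, and increases strictly to zero to the right of $J$. Any zero $t_*\in J$ of $H$ has the required properties.
\end{proof}

\subsection{An increasing factor and a decreasing factor}
Concavity turns out to be incompatible with two factors that move in opposite directions.

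\begin{thm}\label{opposite}
 At least one of $f_a$ and $f_b$ has a critical point in $(0,T)$.
\end{thm}
\begin{proof}
Suppose not. Then $a\neq b$, and both $P=L_a$ and $Q=-L_b$ are positive on $(0,T)$. For $i=a,b$, set $\chi_i=(E_i-1)/L_i$, and let $D=\chi_b-\chi_a$. With this notation,
\begin{align}\label{chi}
 \frac{L_i'}{L_i}=\chi_i-\xi,\qquad W_i=\rho u'L_i\left(\chi_i+\frac{2u}{u'}\right),\qquad W_i'=-2\rho u'L_i^2\chi_i.
\end{align}
Theorem \ref{concave} gives $V_a<0$ and $V_b<0$. Dividing by $\rho u'L_a>0$ and $\rho u'L_b<0$ respectively, we find that $\chi_a+P<-2u/u'<\chi_b-Q$. Hence
\begin{align}\label{Dbound}
 D>P+Q>0.
\end{align}

We now interpolate between $W_a$ and $W_b$. Let
\begin{align*}
 \alpha=\frac{Q}{P+Q},\qquad \beta=\frac{P}{P+Q},\qquad \psi=\alpha P=\beta Q=\alpha\beta(P+Q),\qquad N=\alpha^2W_a-\beta^2W_b.
\end{align*}
Since $\alpha,\beta\in(0,1)$, the function $N$ tends to zero at both ends. By \eqref{chi},
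\begin{align*}
 \alpha'=-\beta'=\alpha\beta D,\qquad \alpha W_a+\beta W_b=-\rho u'\psi D,\qquad \alpha^2W_a'-\beta^2W_b'=2\rho u'\psi^2D.
\end{align*}
Therefore
\begin{align*}
 N'&=2\alpha\beta D(\alpha W_a+\beta W_b)+\alpha^2W_a'-\beta^2W_b'\\
 &=2\rho u'\alpha\beta\psi D\,(P+Q-D).
\end{align*}
By \eqref{Dbound} this is negative on all of $(0,T)$, which is a contradiction.
\end{proof}

\section{Rigidity and the remaining case}\label{mainproof}
The results of the previous sections combine as follows.

\begin{thm}\label{summary}
 Suppose that a solution of \eqref{GRS} of the form \eqref{metricform} on a closed manifold is not Einstein. Then $\min\{d_a,d_b\}=2$, the potential is strictly monotone, and every $f_i$ is a concave function of the potential. Moreover, there is a collapsing two-sphere whose warping function attains its maximum in $(0,T)$.
\end{thm}
\begin{proof}
Theorem \ref{circle} gives $d_a,d_b\ge 2$, so Proposition \ref{monotone} and Theorems \ref{concave} and \ref{opposite} apply. In particular, $f_i$ has an interior critical point for some $i\in\{a,b\}$, and this point is a maximum by concavity. This $f_i$ is not constant, so Theorem \ref{nocritical} forces $d_i=2$.
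\end{proof}

Theorem \ref{MT} is contained in Theorem \ref{summary}. We turn to the other statements of the introduction.

\begin{proof}[Proof of Theorem \ref{HT}]
We use Remark \ref{general}. If $p=1$, apply Theorem \ref{circle}. If $p\ge 3$, then $f_a$ vanishes at both ends, so it is non-constant and has an interior critical point. Theorem \ref{nocritical} then shows that $u$ is constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{spheres}]
The isotropy representation of $\mathbb{S}^p\times\mathbb{S}^q$ has two inequivalent irreducible summands, so every invariant metric has the form \eqref{metricform} with $r=2$. The collapsing spheres have dimensions $p$ and $q$ on $\mathbb{S}^{p+q+1}$, and both have dimension $p$ on $\mathbb{S}^{p+1}\times\mathbb{S}^q$. By Theorem \ref{MT}, the metric is Einstein in all three cases.

Roundness for $p=1$ now follows from the classical argument for Birkhoff's theorem. Write $g=dt^2+f_1^2d\theta^2+f_2^2g_{\mathbb{S}^q}$ with $f_2(0)=0$. Equating the Ricci curvatures in the directions $\partial_t$ and $\partial_\theta$ gives $f_2''=L_1f_2'$, so $f_1$ is a multiple of $f_2'$. The equation on $\mathbb{S}^q$ becomes
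\begin{align*}
 -2\frac{f_2''}{f_2}+(q-1)\frac{1-(f_2')^2}{f_2^2}=1.
\end{align*}
It follows that $f_2^{q-1}(1-(f_2')^2)-f_2^{q+1}/(q+1)$ is constant, and it vanishes at $t=0$. Hence $f_2=\sqrt{q+1}\,\sin(t/\sqrt{q+1})$. Smoothness at $T$ then fixes $f_1$, and $g$ is round.
\end{proof}

We finish with Conjecture \ref{remaining}. By Theorem \ref{summary}, the only missing ingredient is Theorem \ref{nocritical} for a collapsing two-sphere. When $d_i=2$, the last two terms of \eqref{squares} combine to $\rho(\sigma_i-L_i^2)(f_i')^2$. This is negative near the collapsing end, and we have not been able to absorb it into the two squares. The proof of Theorem \ref{nocritical} sees the other factors only through $\sigma_i\ge 0$, and we expect that the remaining case requires a quantitative use of their equations.

\end{document}
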